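# A short proof of Ramírez's theorem on the higher cohomology of Weyl chamber flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramírez determined the smooth cohomology of the Weyl chamber flow on an irreducible finite-volume quotient of a product of hyperbolic spaces. It trivializes in the intermediate degrees, and invariant distributions are the only obstructions in the top degree. We give a short proof that uses no irreducible representations. It rests on one commutation relation and one orthogonal projection. The proof applies to arbitrary noncompact simple factors and also improves the known Sobolev estimates.

## 1. Introduction

### The theorem

Let $G=G_1\times\dots\times G_d$ with $G_j=\mathrm{SO}^\circ(N_j,1)$ and $N_j\ge2$. Let $\Gamma\subset G$ be an irreducible lattice, cocompact or not. Let $X_j\in\mathfrak g_j$ generate the geodesic flow of the $j$-th factor, and let $M=\prod_j\mathrm{SO}(N_j-1)$ be the centralizer of the $X_j$ in the standard maximal compact subgroup. The *Weyl chamber flow* is the action of $A=\exp(\sum_j\mathbb RX_j)$ on $M\backslash G/\Gamma$.

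As in [R2], the space of smooth functions is
$$\mathcal F=C^\infty\big(L^2(M\backslash G/\Gamma)\big),$$
the Fréchet space of $M$-invariant functions on $G/\Gamma$ whose $\mathfrak g$-derivatives of every order $\ge 0$ are square integrable. A *distribution* is a continuous linear functional on $\mathcal F$.

An *$n$-form* with coefficients in a space $V$ is an element of $V\otimes\Lambda^n(e_1,\dots,e_d)$. Its differential is $\delta\omega=\sum_j e_j\wedge X_j\omega$.

**Theorem A** (Ramírez [R2]).

1. *If $f\in\mathcal F$ is annihilated by every $A$-invariant distribution, then $f=X_1g_1+\dots+X_dg_d$ with $g_1,\dots,g_d\in\mathcal F$.*
2. *If $1\le n\le d-1$, every closed $n$-form with coefficients in $\mathcal F$ is the sum of a constant form and $\delta\xi$, where $\xi$ has coefficients in $\mathcal F$.*

### Previous work

Katok and Spatzier [KS] proved that the first cohomology of the standard higher-rank Anosov actions trivializes. A. and S. Katok [KK] treated all degrees for actions by toral automorphisms and conjectured the general picture. Ramírez treated products of $\mathrm{SL}(2,\mathbb R)$ in [R1], building on Mieczkowski [Mi] and Flaminio–Forni [FF]. He proved Theorem A in [R2] and a unipotent analogue in [R3]. For a single diagonalizable flow in a general semisimple group, see Wang [W] and her earlier work cited there.

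To my knowledge, [R2] contains the only previous proof of Theorem A. That proof uses the classification of the unitary dual of $\mathrm{SO}^\circ(N,1)$ to write the equation $Xg=f$ as a difference equation in Gelfand–Tsetlin bases. It then constructs the invariant distributions, estimates explicit solutions, inducts on tensor products, and reassembles a direct integral.

### What is new

We replace all of these steps by three short lemmas, which prove a more general statement. A unitary representation $\pi$ of a group $L$ has a *spectral gap* if there are a compact set $Q\subset L$ and $\varepsilon>0$ such that
$$\max_{g\in Q}\|\pi(g)v-v\|\ge\varepsilon\|v\|\quad\text{for all }v. \tag{1}$$

**Theorem B.** *Let $G_1,\dots,G_d$ be connected simple Lie groups, and let $0\ne X_j\in\mathfrak g_j$ be such that $\operatorname{ad}X_j$ is diagonalizable over $\mathbb R$. Let $(\pi,H)$ be a unitary representation of $G=\prod_j G_j$ whose restriction to each $G_j$ has a spectral gap. Let $E$ be its Fréchet space of smooth vectors. Then $X_1E+\dots+X_dE$ is closed in $E$, and the complex of forms with coefficients in $E$ is exact in all degrees $n<d$.*

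The idea is as follows. Derivatives of nonzero weight already define the topology of $E$, and each $X_j$ is bounded below in the resulting norms (§2). This bound survives in the quotient by any $G_j$-invariant subspace (§3). We can therefore divide by $X_1E,X_2E,\dots$ one at a time (§4).

The proofs of Theorems A and B are complete at the end of §4. In §5 we use the same lemmas to recover the Sobolev versions of Theorem A from [R2]. There the number of derivatives required of the data grows linearly in $d$, whereas in [R2] it grows at least exponentially.

### External input and credit

Theorem B uses only basic Lie theory and functional analysis. To deduce Theorem A we need the same published fact that [R2] quotes.

> **Spectral gap.** If $\Gamma$ is an irreducible lattice in a product $G$ of connected, centre-free, noncompact simple Lie groups, then the restriction of the mean-zero space $L^2_0(G/\Gamma)$ to each factor has a spectral gap.

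See [B] for one factor, and [KM, Theorem 1.12] together with [C] in general. The introduction of [KeS] gives an account.

Several ingredients below are classical. Relation (2) is the infinitesimal form of the familiar regularity of transfer functions along stable and unstable leaves [LMM, KS]. The elementary bound (3) is also used in [W]. The density argument in Lemma 3 is Poulsen's [P]. The induction on forms in §4 is the usual one for the Koszul complex of a regular sequence; compare [KK, R2]. We prove all of these below.

## 2. Norms in which every $X_j$ is bounded below

We work in the setting of Theorem B. Elements of $\mathfrak g$ act on $E$ as skew-symmetric operators. Constants $C,C'$ may depend on the representation and on the order of the norms, but not on the vectors.

Fix a basis $\mathcal Z_j$ of $\mathfrak g_j$ consisting of eigenvectors of $\operatorname{ad}X_j$. Call the eigenvalues *weights*, and let $\mathcal Y_j\subset\mathcal Z_j$ be the set of elements of nonzero weight. The spectral gap enters only through the following Poincaré inequality.

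**Lemma 1.** *For each $j$ and all $v\in E$, we have $\|v\|\le C\sum_{Y\in\mathcal Y_j}\|Yv\|$.*

*Proof.* Bracketing with $\ker\operatorname{ad}X_j$ preserves each eigenspace. Hence the subalgebra generated by $\mathcal Y_j$ is a nonzero ideal, so it equals $\mathfrak g_j$.

Let $S=\{\exp tY:Y\in\mathcal Y_j,\ |t|\le1\}$, and let $L$ be the group generated by $S$. The span of $\operatorname{Ad}(L)\mathcal Y_j$ is stable under $\operatorname{ad}\mathcal Y_j$, so it also equals $\mathfrak g_j$. Choose a basis of the form $\operatorname{Ad}(l_i)Y_i$. The products $\prod_i l_i\exp(t_iY_i)l_i^{-1}$ with $|t_i|\le1$ cover a neighbourhood of the identity and lie in a fixed power of $S$. Since $G_j$ is connected, the compact set $Q$ in (1) lies in some $S^m$.

Now $\|\pi(\exp tY)v-v\|\le|t|\,\|Yv\|$, so (1) gives $\varepsilon\|v\|\le m\max_Y\|Yv\|$. ∎

A *word* in $\mathcal Z_j$ is a possibly empty product of elements of $\mathcal Z_j$. Its weight is the sum of the weights of its letters. The topology of $E$ is defined by the Sobolev norms
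$$|u|_k^2=\sum\|w_1\cdots w_du\|^2,$$
where $w_j$ runs over the words in $\mathcal Z_j$ and the total length is at most $k$. For $k\ge1$ put
$$p_k(u)^2=\sum_{w_1\in\mathcal W_{1,k}}\cdots\sum_{w_d\in\mathcal W_{d,k}}\|w_1\cdots w_du\|^2,$$
where $\mathcal W_{j,k}$ is the set of words in $\mathcal Z_j$ of length at most $k$ and **nonzero weight**.

**Lemma 2.** *For all $u\in E$:*

(a) *$|u|_{k-1}\le Cp_k(u)\le C'|u|_{dk}$. In particular, the increasing sequence of norms $p_k$ defines the topology of $E$.*

(b) *$p_k(u)\le Cp_k(X_ju)$ for each $j$.*

*Proof.* (a) The second inequality is clear. For the first, consider a term $\|w_1\cdots w_du\|$ of $|u|_{k-1}$. Operators from different factors commute. So if $w_j$ has weight zero, Lemma 1 bounds this term by terms in which $w_j$ is replaced by $Yw_j$ with $Y\in\mathcal Y_j$. Each such word lies in $\mathcal W_{j,k}$. Do this for $j=1,\dots,d$.

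(b) Let $w=w_1\cdots w_d$ occur in $p_k$, and let $\lambda\neq0$ be the weight of $w_j$. Then
$$wX_j=(X_j-\lambda)w. \tag{2}$$
Since $X_j$ is skew-symmetric and $\lambda$ is real,
$$\|(X_j-\lambda)v\|^2=\|X_jv\|^2+\lambda^2\|v\|^2\ge\lambda^2\|v\|^2. \tag{3}$$
Thus $\|wX_ju\|\ge|\lambda|\,\|wu\|$. Square and sum over the finitely many $w$. ∎

## 3. The bound survives in quotients

Extend the norms to tuples $u\in E^\ell$, and hence to forms, by summing squares over the components.

**Lemma 3.** *Let $B\subset E^\ell$ be a $G_j$-invariant linear subspace, not necessarily closed. For every $u\in E^\ell$,*
$$\inf_{b\in B}p_k\big(X_j(u-b)\big)\le\inf_{b\in B}p_k(X_ju-b).$$
*Consequently, by Lemma 2(b),*
$$\inf_{b\in B}p_k(u-b)\le C\inf_{b\in B}p_k(X_ju-b). \tag{4}$$

*Proof.* Let $Ju$ be the tuple of all vectors $\big(\prod_{i\ne j}w_i\big)u$ with $w_i\in\mathcal W_{i,k}$. It lies in a finite direct sum $K$ of copies of $H$. The map $J$ commutes with $G_j$ and takes values in the Fréchet space $K^\infty$ of $G_j$-smooth vectors. Moreover,
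$$p_k(u)^2=\sum_{w\in\mathcal W_{j,k}}\|wJu\|^2 .$$

Let $P$ be the orthogonal projection of $K$ onto the closure of $JB$. This subspace is invariant under the unitary action of $G_j$, so $P$ commutes with $G_j$. Hence $P$ preserves $K^\infty$ and commutes there with $\mathfrak g_j$.

We claim that $v=PJu$ lies in the closure $V$ of $JB$ in the finer topology of $K^\infty$. For $\phi\in C_c^\infty(G_j)$, let $\pi(\phi)=\int\phi(g)\pi(g)\,dg$. Orbit maps of smooth vectors are continuous into $K^\infty$, so Riemann sums show that $\pi(\phi)JB\subset V$. Also, $\pi(\phi):K\to K^\infty$ is continuous, because derivatives fall on $\phi$. Therefore $\pi(\phi)v\in V$. Since $v$ is smooth, $\pi(\phi)v\to v$ in $K^\infty$ as $\phi$ runs through an approximate identity. This proves the claim.

Choose $b_m\in B$ with $Jb_m\to PJu$ in $K^\infty$. Then
$$p_k\big(X_j(u-b_m)\big)^2\longrightarrow\sum_w\|wX_j(1-P)Ju\|^2 .$$
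For any $b\in B$ we have $(1-P)Jb=0$. Since $P$ commutes with $w$ and $X_j$, the limit equals
$$\sum_w\|(1-P)\,wJ(X_ju-b)\|^2\le p_k(X_ju-b)^2 .\qquad∎$$

## 4. Proofs of Theorems B and A

Let $\Omega_j$ be the complex of forms in $e_1,\dots,e_j$ with coefficients in $E$ and differential $\delta_j=\sum_{i\le j}e_i\wedge X_i$. Forms of negative degree are zero. For $\alpha,\beta\in\Omega_{j-1}$,
$$\delta_j(\alpha+e_j\wedge\beta)=\delta_{j-1}\alpha+e_j\wedge(X_j\alpha-\delta_{j-1}\beta). \tag{5}$$
Put $B_j=X_1E+\dots+X_jE$ and $B_0=0$. A $j$-form in $\Omega_j$ is exact precisely when its coefficient lies in $B_j$.

**Proof of Theorem B.** We show by induction on $j$ that $B_j$ is closed and that $\Omega_j$ is exact in degrees less than $j$. For $j=0$ there is nothing to prove. Assume both statements for $j-1$.

*Closedness.* The subspace $B_{j-1}$ is closed. It is invariant under $G_j$ and $X_j$, since these commute with $X_1,\dots,X_{j-1}$. Thus $F=E/B_{j-1}$ is a Fréchet space, with defining seminorms
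$$\bar p_k(u)=\inf_{b\in B_{j-1}}p_k(u-b),$$
and $X_j$ acts continuously on $F$. By (4), $\bar p_k(u)\le C_k\,\bar p_k(X_ju)$ for every $k$. Hence $X_j$ is injective on $F$, that is,
$$X_ju\in B_{j-1}\ \Longrightarrow\ u\in B_{j-1}. \tag{6}$$
Furthermore, if $X_ju_m$ converges in $F$, then $u_m$ is Cauchy in $F$. So $X_jF$ is closed in $F$, and its preimage $B_j$ is closed in $E$.

*Exactness.* Let $\omega=\alpha+e_j\wedge\beta$ be closed of degree $n<j$. By (5),
$$\delta_{j-1}\alpha=0,\qquad X_j\alpha=\delta_{j-1}\beta.$$
Then $\alpha=\delta_{j-1}\eta$ for some $\eta$. If $n<j-1$, this follows from the first equation and the induction hypothesis. If $n=j-1$, it follows from the second equation and (6).

The form $X_j\eta-\beta$ is $\delta_{j-1}$-closed of degree $n-1<j-1$, so it equals $\delta_{j-1}\zeta$ for some $\zeta$. By (5), $\omega=\delta_j(\eta+e_j\wedge\zeta)$. ∎

**Proof of Theorem A.** Give $G/\Gamma$ volume one. By the spectral gap, Theorem B applies to $H=L^2_0(G/\Gamma)$. Averaging over $M$ maps $E$ into $\mathcal F$, fixes $M$-invariant functions, and commutes with every $X_j$. It therefore suffices to find primitives with coefficients in $E$.

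For part 2, subtract from the form its mean, which is a constant form. What remains is closed and has coefficients in $E$, so it is exact.

For part 1, integration is an invariant distribution, so $f\in E$. Suppose $f\notin B_d$. Since $B_d$ is closed, the Hahn–Banach theorem gives a continuous functional $D$ on $E$ with $D|_{B_d}=0$ and $D(f)\ne0$. It is $A$-invariant, because
$$\frac{d}{dt}D\big(\pi(\exp tX_j)u\big)=D\big(X_j\pi(\exp tX_j)u\big)=0 .$$
Then $h\mapsto D(h-\int h)$ is an invariant distribution on $\mathcal F$ that does not annihilate $f$, a contradiction. ∎

For real-valued data, take real parts. Quotients by groups containing orientation-reversing isometries of the factors follow by passing to a finite cover and averaging over its deck group.

## 5. Sobolev estimates

This section is not needed for Theorems A and B. Let $\Delta_j=-\sum_{Z\in\mathcal Z_j}Z^2$ and $\Delta=\sum_j\Delta_j$. For real $r$, let $W^r$ be the completion of $E$ in the norm $|u|_r=\|(1+\Delta)^{r/2}u\|$.

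We use the following standard facts, valid for every unitary representation of a Lie group [N, G]. The operator $\Delta$ is essentially self-adjoint on the smooth vectors. For integers $k\ge0$, the domain of $(1+\Delta)^{k/2}$ is the space of $C^k$ vectors, and its norm is equivalent to the norm $|\cdot|_k$ of §2. By duality and interpolation, each element of the Lie algebra is then bounded from $W^r$ to $W^{r-1}$ for all real $r$.

**Theorem C.** *In the setting of Theorem B, let $s\ge1$ be an integer. If the $G_j$ and $X_j$ are as in Theorem A, let $s\ge1$ be any real number. Suppose that $\omega$ is either*

(i) *a $d$-form whose coefficient lies in $W^{ds}$ and is annihilated by all $A$-invariant continuous functionals on $W^{ds}$, or*

(ii) *a closed form of degree less than $d$ with coefficients in $W^{ds+1}$.*

*Then $\omega=\delta\xi$, where $\xi$ has coefficients in $W^{s-1}$ and $|\xi|_{s-1}\le C|\omega|_{ds}$.*

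For $s>1$, Ramírez obtains primitives of order $s-1$ from data of order
$$\sigma_d=(3\cdot2^{d-1}-2)s-2^{d-1}+1$$
in the top degree. In lower degrees he requires an order $\varsigma_d$ with $\varsigma_2=4s-1$ and $\varsigma_d\ge\varsigma_{d-1}+s$. Since $ds\le\sigma_d$ and $ds+1\le\varsigma_d$, Theorem C gives both results after removing constants and averaging over $M$.

For $d=1$ it gives his estimate for the geodesic flow. It also gives the same estimate for the frame flow on $\mathrm{SO}^\circ(N,1)/\Gamma$, which was left open in [R2].

### Integer orders

**Lemma 4.** *Every exact $\omega\in\Omega_j$ has a primitive $\xi\in\Omega_j$ with $p_s(\xi)\le Cp_s(\omega)$.*

*Proof.* We induct on $j$. The case $j=0$ is trivial, and we may assume $\omega\ne0$. Write $\omega=\alpha+e_j\wedge\beta$, of degree $n$. Let $B$ be the space of exact $(n-1)$-forms in $\Omega_{j-1}$. It is invariant under $G_j$ and $X_j$. By (5), there is $\eta$ with
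$$\delta_{j-1}\eta=\alpha,\qquad X_j\eta-\beta\in B.$$
Both conditions persist when an element of $B$ is subtracted from $\eta$.

Lemma 3 gives $\inf_{b\in B}p_s(X_j(\eta-b))\le p_s(\beta)$, so we may assume $p_s(X_j\eta)\le2p_s(\omega)$. Then $p_s(\eta)\le Cp_s(\omega)$ by Lemma 2(b). By induction, $X_j\eta-\beta=\delta_{j-1}\zeta$ with $p_s(\zeta)\le Cp_s(\omega)$. Take $\xi=\eta+e_j\wedge\zeta$. ∎

**Proof of Theorem C for integer $s$.** It suffices to find exact forms $\omega_m\in\Omega_d$ whose coefficients converge in $H$ to those of $\omega$, and such that
$$\limsup_m p_s(\omega_m)\le C|\omega|_{ds}.$$
Indeed, Lemmas 4 and 2(a) then give primitives $\xi_m$ with $\limsup_m|\xi_m|_{s-1}\le C|\omega|_{ds}$. A weak subsequential limit in $W^{s-1}$ is the required $\xi$.

In case (i), the Hahn–Banach theorem puts the coefficient of $\omega$ in the closure of $B_d$ in $W^{ds}$. Any approximating sequence works, by Lemma 2(a).

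In case (ii), choose smooth forms $\psi_m\to\omega$ in $W^{ds+1}$. Then $p_s(\delta\psi_m)\to0$. Lemma 4 gives smooth $\rho_m$ with $\delta\rho_m=\delta\psi_m$ and $p_s(\rho_m)\to0$. The forms $\omega_m=\psi_m-\rho_m$ are closed, hence exact by Theorem B, and they have the required properties. ∎

### Fractional orders

Now let $G_j=\mathrm{SO}^\circ(N_j,1)$, so that the letters have weights $0$ and $\pm1$. Write $s=k+\theta$ with $k\ge1$ an integer and $0<\theta<1$. The preceding argument applies to any norm $p_s$ satisfying Lemmas 2 and 3 with $s$ in place of $k$. We construct one.

Put $T_j=(1+\Delta_j)^{1/2}$. It commutes with every bounded operator that commutes with $\pi(G_j)$. Hence it commutes with the other factors, and the $T_j$ commute strongly with each other. By the joint functional calculus, their powers preserve $E$, and
$$|u|_r\le\|T_1^r\cdots T_d^ru\|\le|u|_{dr}\qquad(r\ge0). \tag{7}$$
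Define $p_s$ by replacing each $w_j$ with $T_j^\theta w_j$ in the definition of $p_k$. The proof of Lemma 3 goes through with the same replacement, since $T_j^\theta$ commutes with $P$ and is continuous on $K^\infty$.

It remains to check Lemma 2. Fix $j$ and write $\|v\|_r=\|T_j^rv\|$. From $T_j^2v=v-\sum_ZZ^2v$ we get
$$\|v\|_r\le\|v\|_{r-1}+C\sum_{Z\in\mathcal Z_j}\|Zv\|_{r-1}. \tag{8}$$
Iterating, $\|v\|_{s-1}\le C\sum_w\|wv\|_\theta$, where the sum is over all words of length at most $k-1$. We need two further estimates.

*The analogue of Lemma 1.* The elements $Y$ and $[Y,Y']$ with $Y,Y'\in\mathcal Y_j$ span a subalgebra, because the weights are $0,\pm1$. They therefore span $\mathfrak g_j$. So (8) with $r=\theta$, followed by Lemma 1, gives
$$\|v\|_\theta\le\|v\|+C\sum_Y\|Yv\|_\theta\le C'\sum_Y\|Yv\|_\theta .$$

*The analogue of (3).* The operator $\pi(\exp tX_j)$ has norm $1$ for $\|\cdot\|_0$ and norm at most $e^{|t|}$ for $\|\cdot\|_1$. By interpolation it has norm at most $e^{\theta|t|}$ for $\|\cdot\|_\theta$. For a nonzero integer $\lambda$,
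$$v=-\int_0^{\operatorname{sgn}(\lambda)\infty}e^{-\lambda t}\,\pi(\exp tX_j)(X_j-\lambda)v\,dt,$$
and hence $\|v\|_\theta\le(1-\theta)^{-1}\|(X_j-\lambda)v\|_\theta$.

Put $q_j(v)^2=\sum_{w\in\mathcal W_{j,k}}\|wv\|_\theta^2$. With these two estimates, the proof of Lemma 2 gives
$$\|v\|_{s-1}\le Cq_j(v)\le C'\|v\|_s,\qquad q_j(v)\le Cq_j(X_jv)$$
for all $v\in E$. Operators from different factors commute and preserve $E$, so we may apply these inequalities one factor at a time. Together with (7), they give Lemma 2 for $p_s$. This completes the proof of Theorem C. ∎
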